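\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\fp}{\,\mathord{\bullet}\,}
\newcommand{\ca}[1]{\mathord{\cap}_{#1}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\lr}{\longleftrightarrow}
\DeclareMathOperator{\rot}{rot}

\title[A Short Construction of the Collari--Lisca Polynomial]
{A Short Construction of the Collari--Lisca Polynomial of Strongly Involutive Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
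Collari and Lisca proved that a system of equivariant skein relations determines a
two-variable polynomial $P^e$ of strongly involutive links, and that $P^e$ specializes to
the Euler characteristic of a page of a Lobb--Watson spectral sequence. We give a short
proof of their theorem. Existence comes from the ordinary $\mathfrak{sl}_N$ vertex model,
taken with parameter $q$ on the axis and $q^2$ away from it. One linear identity between
the two sets of weights replaces the equivariant graph calculus. Uniqueness comes from
trading the crossings on the axis for clasps and then shuffling the endpoints of an
ordinary tangle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}

Let $\tau$ be the rotation of $S^3$ by $\pi$ about an unknotted axis. An oriented link $L$
is \emph{strongly involutive} if $\tau$ maps $L$ to itself and reverses its orientation.
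Each component of $L$ either contains exactly two fixed points or is exchanged with another
component. We write $\ell(L)$ for the number of components of the first kind.

Couture~\cite{Co08} used signed divides to define a polynomial of Jones type for strongly
invertible links. Lobb and Watson~\cite{LW21} later built the involution into the Khovanov
complex. The page $E^3_{\mathcal G}$ of one of their spectral sequences is an invariant,
and its graded Euler characteristic $J^e$ extends Couture's polynomial.

Collari and Lisca~\cite{CL26} found the corresponding analogue $P^e$ of the HOMFLY--PT
polynomial. Their proof, the only one we know of, has two long parts. The first develops an
equivariant version of the graph calculus of Murakami, Ohtsuki and Yamada~\cite{MOY98} and
applies it to the oriented equivariant Reidemeister moves. The second reduces diagrams to
unlinks by nested inductions, which deal in turn with the free components, their separation
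from the others, the crossings on the axis, and the interleaving of the fixed points. The
purpose of this paper is to replace both parts by short arguments.

\subsection*{Main results}

All links are nonempty, and all diagrams are symmetric about a horizontal axis lying in the
plane of projection. We use the following notation.
\begin{itemize}
\item $D_+$, $D_-$, $D_0$ differ at one place on the axis, where they have a positive
crossing, a negative crossing, and the oriented smoothing. The diagram $C_\pm$ has there a
\emph{clasp} $\si_1^{\pm2}$, with one crossing above the axis and one below.
\item $D_{++}$, $D_{--}$, $D_{00}$ differ in the same way at a symmetric pair of crossings
off the axis.
\item $U$ is a circle centred on the axis, and $V$ is a symmetric pair of circles missing it.
\item $D\sqcup_e D'$ is any diagram that a symmetric simple closed curve separates into $D$
and $D'$, and $D^*$ is the mirror diagram, with all crossings switched.
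\end{itemize}
The properties required of $P^e$ in~\cite{CL26} are
\begin{gather}
a\,P^e(D_-)-a^{-1}P^e(D_+)=P^e(D_0),\label{e:on}\\
a^2P^e(D_{--})-a^{-2}P^e(D_{++})=z\,P^e(D_{00}),\label{e:off}\\
P^e(C_+)=az\,P^e(D_+)-a^2P^e(D_0),\label{e:clasp}\\
P^e(U)=1,\qquad P^e(V)=(a+a^{-1})/z,\label{e:norm}\\
P^e(D\sqcup_e D')=(a-a^{-1})\,P^e(D)\,P^e(D'),\label{e:union}\\
P^e(D^*)(a,z)=(-1)^{\ell(D)+1}P^e(D)(a^{-1},-z).\label{e:mirror}
\end{gather}

\begin{thm}[{Collari--Lisca \cite[Theorem~1.1]{CL26}}]\label{t:main}
Exactly one invariant $P^e$ of strongly involutive links, with values in
$\bbZ[a^{\pm1},z^{\pm1}]$, has Properties~\eqref{e:on}--\eqref{e:mirror}. For every
strongly involutive link $L$ it satisfies
\[
(q^2-q^{-2})\,P^e(L)\big|_{a=q^2,\ z=q^2-q^{-2}}=(q-q^{-1})^{\ell(L)}J^e(L).
\]
\end{thm}

Our proof rests on two observations. The first concerns the $R$-matrix $R(t)$ of the
ordinary $\mathfrak{sl}_N$ vertex model. With suitable signs,
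\[
R(q^2)=(q+q^{-1})\cdot\bigl(\text{diagonal part of }R(q)\bigr)
-(\text{transposition of the two factors}).
\]
Sum over the symmetric states of a diagram, using $R(q)$ on the axis and $R(q^2)$ above it.
Five of the eight local equivariant moves are then ordinary Reidemeister moves for one of
the two parameters, and the displayed identity handles the other three.

The second observation is that~\eqref{e:clasp} can be solved for $P^e(D_+)$. This removes
all crossings from the axis and leaves an ordinary tangle in a half-plane. Adjacent
endpoints of opposite orientation can be exchanged modulo tangles with fewer arcs, so the
two ends of any arc can be brought together and the arc split off. Free components never
have to be separated from the others.

We quote three results: the equivariant Reidemeister theorem (Theorem~\ref{t:moves}), the
Lobb--Watson description of $E^3_{\mathcal G}$ (Theorem~\ref{t:LW}), and the invariance of
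the non-equivariant vertex model (Theorem~\ref{t:classical}). No result of~\cite{CL26} is
assumed.

\begin{rem}
Several ideas come from~\cite{CL26}: the plan of interpolating between $\mathfrak{sl}_N$
invariants by means of a skein reduction, the computation in Section~\ref{s:Je}, the use of
R2 to pass between orientations of M1, and the idea of deducing M3 from M1. The vertex model
is due to Jones and Turaev~\cite{Jo89,Tu88}, and descending diagrams are used as by
Lickorish and Millett~\cite{LM87}. Relation~\eqref{e:clasp} has the shape of a defining
relation of the Lusztig--Vogan module of involutions~\cite{LV12}, which also involves a
squared parameter. Our summation over all colors on the axis resembles the description of
that module conjectured by Lusztig and proved for symmetric groups in~\cite{HZ15}. Neither
of these two papers is used below.
\end{rem}

\subsection*{Structure of the paper}

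Section~\ref{s:moves} fixes a notation for symmetric tangles and lists the moves.
Section~\ref{s:Je} checks the skein relations for $J^e$. The state sum is defined in
Section~\ref{s:model} and shown to be invariant in Section~\ref{s:inv}.
Section~\ref{s:Pe} contains the reduction to unlinks and the proof of
Theorem~\ref{t:main}.

\section{Symmetric tangles and the Lobb--Watson moves}\label{s:moves}

A diagram $D$ meets the axis in $2\ell(D)$ fixed points, where it is vertical, and in
crossings whose two strands both point up or both point down. A \emph{symmetric tangle} is
a piece of a diagram in a symmetric rectangle, with vertical ends on the top and bottom
sides. It is determined by its upper half, which we write as a word read from the axis
upwards.

The word starts with a list, in parentheses and from left to right, of what lies on the
axis. The symbol $\bullet$ is a fixed point, from which one strand rises, and $X^\ep$ is a
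crossing of sign $\ep=\pm1$, from which two strands rise. The later letters are braid
generators $\si_i^{\pm1}$ and caps $\ca i$, acting on the strands currently in positions $i$
and $i+1$. In $\si_i$ the strand from lower left to upper right passes over. Thus
$\si_i^\ep$ has sign $\ep$ on parallel strands and sign $-\ep$ on antiparallel ones. For
instance, $(\fp\fp)\si_1$ is the clasp $\si_1^2$, and $(X^+\fp)\si_2$ is the braid
$\si_2\si_1\si_2$. We write $\cu$ for the tangle whose upper half is a single cup missing
the axis.

The \emph{local moves} are the equivariant planar isotopies, the moves IR1, IR2, IR3 (a
Reidemeister move above the axis together with its image below), and the following, for all
signs $\ep,\eta$ and all orientations reversed by $\tau$:
\begin{align*}
(X^\ep\fp)\ca2&\lr(\fp)\lr(\fp X^\ep)\ca1,\tag{R1}\\
(X^\ep X^{-\ep})\ca2&\lr\cu,\tag{R2}\\
(X^\ep\fp)\si_2^\ep&\lr(\fp X^\ep)\si_1^\ep,\tag{M1}\\
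(X^{-\ep})\si_1^\ep&\lr(X^\ep),\tag{M2}\\
(X^\ep X^\eta)\si_2^\ep\si_3^\ep&\lr(X^\eta X^\ep)\si_2^\ep\si_1^\ep.\tag{M3}
\end{align*}
In M3 the two strands with the outermost ends lie over and under the other two. The version
in which they lie between the other two follows by appending $\si_1^{-\ep}\si_3^{-\ep}$ to
both sides and applying IR2.

There are also two global moves. A symmetric tangle with a single top end can be closed by
an arc on its left or on its right, and the \emph{I-move} exchanges the two closures. The
\emph{half-turn} rotates the plane by $\pi$ about a point of the axis.

\begin{thm}[{\cite[Theorem~2.3 and Proposition~2.4]{LW21}; see also
\cite[Theorem~1.1]{BDMS26} and \cite[\S1]{Me24}}]\label{t:moves}
Two diagrams represent equivariantly isotopic links in $S^3$ if and only if they are related
by local moves and I-moves. Allowing the half-turn as well gives Sakuma equivalence, that is,
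equivalence under orientation-preserving diffeomorphisms commuting with $\tau$.
\end{thm}

We shall prove that $P^e$ is invariant under all of these moves, and that it is unique among
functions invariant under the local ones. So Theorem~\ref{t:main} holds for each notion of
equivalence.

\begin{defn}
Let $\Lambda=\bbZ[a^{\pm1},z^{\pm1}]$. A \emph{skein invariant} is a function on diagrams,
with values in a commutative $\Lambda$-algebra, which is invariant under local moves and
satisfies~\eqref{e:on}--\eqref{e:union}.
\end{defn}

Our examples arise as follows. Let $N\geq2$, put $[N]_t=(t^N-t^{-N})/(t-t^{-1})$, and
abbreviate $[2]=q+q^{-1}$. A function $F$ from diagrams to $\bbZ[q^{\pm1}]$ has
\emph{type $N$} if it is invariant under local moves, is multiplicative under $\sqcup_e$,
has $F(U)=[N]_q$ and $F(V)=[N]_{q^2}$, and satisfies
\begin{equation}\label{e:typeN}
\begin{aligned}
q^NF(D_-)-q^{-N}F(D_+)&=(q-q^{-1})F(D_0),\\
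q^{2N}F(D_{--})-q^{-2N}F(D_{++})&=(q^2-q^{-2})F(D_{00}),\\
q^{-N}F(C_+)+q^NF(D_0)&=[2]\,F(D_+).
\end{aligned}
\end{equation}
Define $\varphi_N\colon\Lambda\to\bbQ(q)$ by $a\mapsto q^N$ and $z\mapsto q^2-q^{-2}$.
Counting fixed points gives $\ell(C_+)=\ell(D_0)=\ell(D_\pm)+1$ and
$\ell(D_{\pm\pm})=\ell(D_{00})$. Hence, if $F$ has type $N$, then
\begin{equation}\label{e:hat}
\widehat F(D)=\frac{(q-q^{-1})^{\ell(D)}}{q^N-q^{-N}}\,F(D)
\end{equation}
is a skein invariant with values in $\bbQ(q)$, regarded as a $\Lambda$-algebra through
$\varphi_N$.

\section{The Euler characteristic \texorpdfstring{$J^e$}{Je}}\label{s:Je}

An enhanced state $s$ of $D$ is a complete smoothing with a sign on each circle. Let $h(s)$
be the sum of the signs and $|s|$ the number of $1$-smoothings. The oriented smoothing is
the $0$-smoothing of a positive crossing and the $1$-smoothing of a negative one. Let
$n_\pm$ count the crossings of each sign. Superscripts restrict a count to the crossings on
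or off the axis.

\begin{thm}[{\cite[Theorem~1.1 and \S\S4.2--4.3]{LW21}}]\label{t:LW}
The page $E^3_{\mathcal G}$ is an invariant of strongly involutive links. It is the homology
of a complex over $\mathbb F_2$ with basis the $\tau$-invariant enhanced states, bigraded by
\[
k(s)=|s|^{\rm on}-n_-^{\rm on}+\tfrac12\bigl(|s|^{\rm off}-n_-^{\rm off}\bigr),\qquad
j(s)=h(s)+|s|+n_+-2n_-,
\]
whose differential has bidegree $(1,0)$. In particular $J^e(D)=\sum_s(-1)^{k(s)}q^{j(s)}$,
summed over these states.
\end{thm}

\begin{prop}\label{p:Je}
The function $J^e$ has type $2$.
\end{prop}

\begin{proof}
For a $\tau$-orbit of crossings or of circles, put $t=q$ or $t=q^2$ according as the orbit
has one or two elements. By Theorem~\ref{t:LW}, $J^e$ is a sum over symmetric smoothings of
products over orbits. An orbit of circles contributes $t+t^{-1}$. An orbit of crossings of
sign $\ep$ contributes $t^\ep$ if its smoothing is the oriented one, and $-t^{2\ep}$
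otherwise. This gives multiplicativity and the values on $U$ and $V$.

Fix an orbit of crossings of sign $\ep$. Let $o$ and $u$ be the sums over all remaining
choices when this orbit has the oriented and the unoriented smoothing, its own factor being
omitted. Then $J^e=t^\ep o-t^{2\ep}u$, and $o$ is the value of $J^e$ on the oriented
smoothing. The first two relations in~\eqref{e:typeN} read
\[
t^2(t^{-1}o-t^{-2}u)-t^{-2}(to-t^2u)=(t-t^{-1})\,o .
\]
For the third, take $o$ and $u$ at the distinguished crossing of $D_+$. The unoriented
smoothing of the clasp has one more invariant circle, so $J^e(C_+)=q^2o-q^4[2]u$. Therefore
$q^{-2}J^e(C_+)+q^2o=[2](qo-q^2u)=[2]J^e(D_+)$.
\end{proof}

\section{The equivariant vertex model}\label{s:model}

Fix $N\geq2$ and call $1-N,\,3-N,\dots,N-1$ the \emph{colors}. Let $T$ be an ordinary
oriented tangle diagram in a rectangle, with vertical ends. A \emph{state} $s$ colors the
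edges of its underlying four-valent graph, so that a crossing with incoming colors $(x,y)$
has outgoing colors $(x,y)$ or $(y,x)$. Here colors are listed from left to right as seen
when facing along the orientation. If the outgoing colors are $(x,y)$, we smooth the
crossing and give it the weight
\[
\kappa_\ep(x,y;t)=
\begin{cases}
t^{-\ep}-t^{\ep}&\text{if }\ep x<\ep y,\\
t^{-\ep}&\text{if }x=y,\\
0&\text{if }\ep x>\ep y,
\end{cases}
\]
where $\ep$ is its sign. Otherwise we keep the crossing and give it the weight $-1$. What
remains is a family of immersed curves $\gamma$, each of a single color $x(\gamma)$. Put
$\rot(s)=\sum_\gamma x(\gamma)\rot(\gamma)$, where $2\pi\rot(\gamma)$ is the total
counterclockwise turning of $\gamma$. For prescribed colors at the ends, set
\[
Z_t(T)=\sum_s t^{\rot(s)}\prod_{\text{crossings}}(\text{weight})\ \in\bbZ[t^{\pm1/2}].
\]

\begin{thm}[{\cite{Jo89,Tu88,Tu90}; see also \cite[Part~I]{Ka91}}]\label{t:classical}
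For each coloring of the ends, $Z_t(T)$ is invariant under planar isotopy and all oriented
Reidemeister moves of types II and III. Adding a curl of sign $\ep$ multiplies it by
$t^{-\ep N}$.
\end{thm}

Some sources invert $t$, and some use the weight $+1$ in place of $-1$. The latter changes
$Z_t$ only by an overall sign, because the colors of the ends determine the parity of the
number of intersections between curves of different colors.

\begin{defn}
The \emph{bracket} of a diagram or symmetric tangle $W$ is
\[
\br W=\sum_{s\ \tau\text{-invariant}}q^{\rot(s)}
\prod_{\substack{\text{crossings}\\ \text{on the axis}}}(\text{weight at }t=q)
\prod_{\substack{\text{crossings}\\ \text{above the axis}}}(\text{weight at }t=q^2).
\]
It is a function of the colors of the top ends, listed from left to right on the page.
\end{defn}

Turning is additive under gluing. Hence a linear relation between brackets of symmetric
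tangles persists when they are inserted into a larger tangle or diagram.

An invariant state smooths every crossing on the axis, and the two halves of $W$ contribute
equally to $\rot(s)$. So, if $T$ is the upper half of $W$ after the crossings on the axis
have been smoothed, then
\begin{equation}\label{e:cut}
\br W=\sum_{\substack{\text{colorings of the}\\ \text{bottom ends of }T}}Z_{q^2}(T)
\prod_{\substack{\text{crossings}\\ \text{on the axis}}}(\text{weight at }t=q).
\end{equation}

The next lemma is the identity announced in the introduction.

\begin{lem}\label{l:key}
Suppose that the top ends $i$ and $i+1$ of $W$ point in the same direction. Let $b_\ep(x,y)$
be the bracket of $(X^\ep)$, oriented in that direction. Displaying only the colors of these
two ends, we have
\begin{equation}\label{e:key}
\br{W\si_i^\ep}(x,y)=[2]\,b_\ep(x,y)\,\br W(x,y)-\br W(y,x).
\end{equation}
In particular, for parallel strands,
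\begin{equation}\label{e:open}
[2]\,\br{(X^\ep)}=\br{(\fp\fp)}+\br{(\fp\fp)\si_1^\ep}.
\end{equation}
\end{lem}

\begin{proof}
The new crossing adds no turning. If $x\neq y$, the colors just below it are $(y,x)$ or
$(x,y)$. The first choice has weight $-1$. The second has weight $[2]b_\ep(x,y)$, because
$q^{-2\ep}-q^{2\ep}=[2](q^{-\ep}-q^\ep)$. If $x=y$, there is one choice, of weight
$q^{-2\ep}=[2]q^{-\ep}-1$. This proves~\eqref{e:key}. For~\eqref{e:open}, take
$W=(\fp\fp)$, whose bracket is identically $1$.
\end{proof}

\section{The equivariant \texorpdfstring{$\mathfrak{sl}_N$}{slN} invariants}\label{s:inv}

Set $F_N(W)=q^{Nw(W)}\br W$, where $w(W)$ is the writhe of the whole of $W$.

\begin{prop}\label{p:local}
The function $F_N$, on diagrams and on symmetric tangles, is invariant under local moves.
\end{prop}

\begin{proof}
Planar isotopies change neither weights nor turning. Invariance under IR1, IR2 and IR3
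follows from~\eqref{e:cut} and Theorem~\ref{t:classical} with $t=q^2$.

In R1 and R2 all crossings lie on the axis. If the two edges on the left of such a crossing
have the same color, then so do the two on the right, and conversely. Hence every state of
these tangles with symmetric end colors is $\tau$-invariant. Their brackets are therefore
values of $Z_q$, and Theorem~\ref{t:classical} applies with $t=q$.

The remaining moves preserve the writhe, so it suffices to compare brackets.

\smallskip\noindent\emph{The move M1.}
Suppose first that the three strands are parallel. By~\eqref{e:key}, both
$\br{(X^\ep\fp)\si_2^\ep}$ and $\br{(\fp X^\ep)\si_1^\ep}$ take at $(x,y,v)$ the value
\[
[2]\,b_\ep(x,y)\,b_\ep(y,v)-b_\ep(x,v).
\]
Now take this equality for the sign $-\ep$. On each side of the tangle place a crossing
$X^\ep$ pointing in the opposite direction, and join it to the nearest top end by a cap. We
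obtain
\[
\br{(X^\ep\fp X^{-\ep}X^\ep)\,\si_3^{-\ep}\,\ca5\,\ca2}
=\br{(X^\ep X^{-\ep}\fp X^\ep)\,\si_4^{-\ep}\,\ca5\,\ca2}.
\]
One move R2 and a planar isotopy turn the left side into $\br{(X^\ep\fp)\si_2^\ep}$, and
likewise the right side into $\br{(\fp X^\ep)\si_1^\ep}$. The strand through the fixed point
is now antiparallel to the other two, which is the remaining case.

\smallskip\noindent\emph{The move M2.}
By~\eqref{e:open} and IR2,
\[
[2]\br{(X^{-\ep})\si_1^\ep}=\br{(\fp\fp)\si_1^\ep}+\br{(\fp\fp)}=[2]\br{(X^\ep)}.
\]

\smallskip\noindent\emph{The move M3.}
Expand $X^\eta$ on both sides by~\eqref{e:open}. Two moves M1 identify the first terms:
\[
\br{(X^\ep\fp\fp)\si_2^\ep\si_3^\ep}=\br{(\fp X^\ep\fp)\si_1^\ep\si_3^\ep}
=\br{(\fp\fp X^\ep)\si_2^\ep\si_1^\ep}.
\]
Append $\si_2^\eta$ to this equality. The braid relations
$\si_2^\ep\si_3^\ep\si_2^\eta=\si_3^\eta\si_2^\ep\si_3^\ep$ and
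$\si_2^\ep\si_1^\ep\si_2^\eta=\si_1^\eta\si_2^\ep\si_1^\ep$, which are realized by IR2 and
IR3, then identify the second terms.
\end{proof}

\begin{prop}\label{p:global}
The function $F_N$ is invariant under the half-turn and the I-move.
\end{prop}

\begin{proof}
In an invariant state, a crossing and its image under $\tau$ have the same weight. So the
bracket could equally be defined using the crossings below the axis, which gives invariance
under the half-turn.

Let $S$ be a symmetric tangle with one top end, and put $f(x)=\br S(x)$. Its two closures
have equal writhes, and their brackets are $\sum_xf(x)q^{x}$ and $\sum_xf(x)q^{-x}$. It is
therefore enough to show that $f$ is constant.

Place beside $S$ a crossing $X^+$ parallel to the top end of $S$. The tangles
$(X^+S)\si_2$ and $(S\,X^+)\si_1$ have equal writhes and are related by local moves. Indeed,
IR moves slide the right strand of $X^+$ down over the upper half of $S$. Moves M1 and M3
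then carry $X^+$ past the points of $S$ on the axis, and IR moves slide its left strand up
under $S$. By Proposition~\ref{p:local} and~\eqref{e:key}, for all colors $x,y,v$,
\[
[2]\,b_+(x,y)b_+(y,v)f(v)-b_+(x,v)f(y)=[2]\,b_+(x,y)b_+(y,v)f(x)-b_+(x,v)f(y).
\]
Taking $y=x$ gives $f(x)=f(v)$ whenever $b_+(x,v)\neq0$. Any two colors satisfy this
condition in one of their two orders.
\end{proof}

\begin{prop}\label{p:typeN}
The function $F_N$ has type $N$, and $F_N(D^*)(q)=F_N(D)(q^{-1})$.
\end{prop}

\begin{proof}
The bracket is multiplicative by definition, and $\br U=\sum_xq^x=[N]_q$ and
$\br V=\sum_xq^{2x}=[N]_{q^2}$. The first two relations in~\eqref{e:typeN} follow from
$\kappa_--\kappa_+=t-t^{-1}$, since the weight $-1$ does not depend on the sign of the
crossing. The third is~\eqref{e:open}. For the mirror, negate all colors and use
$\kappa_{-\ep}(-x,-y;t)=\kappa_\ep(x,y;t^{-1})$.
\end{proof}

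\section{The two-variable polynomial}\label{s:Pe}

\noindent\textbf{Exchanging two fixed points.}
We first extend~\eqref{e:clasp} to clasps of either sign and either orientation.

\begin{lem}\label{l:swap}
Let $D_0$ be a diagram containing $(\fp\fp)$, and let $C_\ep$ be obtained by replacing this
tangle with a clasp whose crossings have sign $\ep$. Let $E_\ep$ be obtained by replacing it
with $(X^\ep)$ if the two strands are parallel, and with $\cu$ if they are antiparallel.
Then every skein invariant $I$ satisfies
\begin{equation}\label{e:swap}
a^{-\ep}I(C_\ep)+a^\ep I(D_0)=z\,I(E_\ep).
\end{equation}
\end{lem}

\begin{proof}
Suppose that the strands are parallel, so that $E_\ep=D_\ep$. For $\ep=1$ the claim
is~\eqref{e:clasp}. For $\ep=-1$, apply~\eqref{e:off}, \eqref{e:clasp} and~\eqref{e:on} in
turn:
\[
a^2I(C_-)+I(D_0)=a^{-2}I(C_+)+(1+z)I(D_0)=z\bigl(a^{-1}I(D_+)+I(D_0)\bigr)=az\,I(D_-).
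\]

If the strands are antiparallel, use R2 to replace $\cu$ by $(X^{-\ep}X^\ep)\ca2$, and apply
the parallel case at $X^\ep$. The smoothed term is $(X^{-\ep}\fp\fp)\ca2$, which is
$(\fp\fp)$ by R1. A planar isotopy, M1 and R1 transform the clasp term as follows:
\[
(X^{-\ep}\fp\fp)\si_3^\ep\ca2\lr(X^{-\ep}\fp\fp)\si_2^{-\ep}\ca3
\lr(\fp X^{-\ep}\fp)\si_1^{-\ep}\ca3\lr(\fp\fp)\si_1^{-\ep}.
\]
On antiparallel strands the last tangle is the clasp of sign $\ep$.
\end{proof}

\medskip
\noindent\textbf{Reduction to unlinks.}
The next statement yields both uniqueness and integrality.

\begin{prop}\label{p:reduce}
For every diagram $D$ there is $p_D\in\Lambda$ such that $I(D)=p_D\cdot1$ for every skein
invariant $I$, whatever its target algebra.
\end{prop}

\begin{proof}
Call $D$ \emph{computable} if such a $p_D$ exists. The coefficients in~\eqref{e:off}
and~\eqref{e:swap} are units of $\Lambda$. So if two of the diagrams in either relation are
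computable, then so is the third.

The parallel case of~\eqref{e:swap} expresses a diagram with a crossing on the axis through
two diagrams with fewer crossings on the axis. It therefore suffices to treat diagrams with
no such crossings. The upper half of such a diagram $D$ is an ordinary tangle $T$,
consisting of $\ell=\ell(D)$ arcs and some closed curves. We argue by induction on $\ell$
and, for fixed $\ell$, on the number of crossings. By~\eqref{e:off} and the inductive
hypothesis, we may switch crossings of $T$ at will.

If $\ell=0$, switch crossings so that $T$ represents an unlink. Then IR moves turn $D$ into
a split union of copies of $V$, which is computable by~\eqref{e:norm} and~\eqref{e:union}.

If $\ell>0$, choose an arc $\gamma$ of $T$. Switch crossings so that $\gamma$ passes over all
other components and is descending, meaning that it first meets each self-crossing as the
overpass. Each arc runs from a \emph{source} on the axis to a \emph{sink} on the axis.
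Inserting a crossing just above the axis exchanges an adjacent source and sink. For either
sign of that crossing, the new diagram is computable if and only if the old one is. Indeed,
the third diagram in the antiparallel case of~\eqref{e:swap} has $\ell-1$ arcs and no
crossings on the axis.

These exchanges produce every shuffle of the sequence of sources with the sequence of sinks.
In some shuffle the ends of $\gamma$ are adjacent: list first the sources preceding its
source and the sinks preceding its sink, then its two ends, then the rest. Make exchanges
leading to this shuffle, and stop as soon as the ends of $\gamma$ are adjacent. No exchange
has then involved both ends of $\gamma$, and we choose the signs so that $\gamma$ passes over
at each new crossing in which it takes part.

Now $\gamma$ is descending, lies over everything else, and has adjacent ends. Reidemeister
moves in the upper half-plane therefore shrink it to a cap without crossings. The diagram
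becomes $U$ or $U\sqcup_eD'$, where $D'$ has $\ell-1$ arcs and no crossings on the axis. It
is computable by~\eqref{e:norm}, \eqref{e:union} and the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $p_D$ as in Proposition~\ref{p:reduce} and set $P^e(D)=p_D$. By that proposition,
any invariant with values in $\Lambda$ satisfying~\eqref{e:on}--\eqref{e:union} equals
$P^e$. This proves uniqueness.

By Proposition~\ref{p:typeN} and~\eqref{e:hat}, each $\widehat F_N$ is a skein invariant, so
\[
\varphi_N(P^e(D))=\widehat F_N(D)\qquad\text{for all }N\geq2 .
\]
The homomorphisms $\varphi_N$ are jointly injective. Indeed, $z\mapsto q^2-q^{-2}$ embeds
$\Lambda$ in $\bbQ(q)[a^{\pm1}]$, and a nonzero Laurent polynomial in $a$ cannot have the
infinitely many roots $q^N$. Hence $P^e$ inherits~\eqref{e:on}--\eqref{e:union} from the
$\widehat F_N$. By Propositions~\ref{p:local} and~\ref{p:global}, it also inherits invariance
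under all the moves of Theorem~\ref{t:moves}. Proposition~\ref{p:typeN} gives
\[
\widehat F_N(D^*)(q)=(-1)^{\ell(D)+1}\widehat F_N(D)(q^{-1}).
\]
This is the image of~\eqref{e:mirror} under $\varphi_N$, so~\eqref{e:mirror} holds too. This
proves existence.

Finally, $\widehat{J^e}$ is a skein invariant by Proposition~\ref{p:Je}. Therefore
$\varphi_2(P^e(D))=\widehat{J^e}(D)$, which by~\eqref{e:hat} is the stated formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDMS26} M.~Borodzik, I.~Dai, A.~Mallick and M.~Stoffregen,
\emph{Reidemeister and movie moves for involutive links}, arXiv:2604.26369.

\bibitem{CL26} C.~Collari and P.~Lisca,
\emph{A polynomial invariant of strongly involutive links}, arXiv:2606.21471.

\bibitem{Co08} O.~Couture,
\emph{Strongly invertible links and divides}, Topology \textbf{47} (2008), 316--350.

\bibitem{HZ15} J.~Hu and J.~Zhang,
\emph{On involutions in symmetric groups and a conjecture of Lusztig}, arXiv:1507.00872.

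\bibitem{Jo89} V.~F.~R.~Jones,
\emph{On knot invariants related to some statistical mechanical models},
Pacific J. Math. \textbf{137} (1989), 311--334.

\bibitem{Ka91} L.~H.~Kauffman,
\emph{Knots and Physics}, World Scientific, 1991.

\bibitem{LM87} W.~B.~R.~Lickorish and K.~C.~Millett,
\emph{A polynomial invariant of oriented links}, Topology \textbf{26} (1987), 107--141.

\bibitem{LW21} A.~Lobb and L.~Watson,
\emph{A refinement of Khovanov homology}, Geom. Topol. \textbf{25} (2021), 1861--1917.

\bibitem{LV12} G.~Lusztig and D.~A.~Vogan, Jr.,
\emph{Hecke algebras and involutions in Weyl groups}, arXiv:1109.4606.

\bibitem{Me24} A.~Merz,
\emph{The Alexander and Markov theorems for strongly involutive links}, arXiv:2406.13592.

\bibitem{MOY98} H.~Murakami, T.~Ohtsuki and S.~Yamada,
\emph{Homfly polynomial via an invariant of colored plane graphs},
Enseign. Math. (2) \textbf{44} (1998), 325--360.

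\bibitem{Tu88} V.~G.~Turaev,
\emph{The Yang--Baxter equation and invariants of links},
Invent. Math. \textbf{92} (1988), 527--553.

\bibitem{Tu90} V.~G.~Turaev,
\emph{Operator invariants of tangles, and $R$-matrices},
Math. USSR-Izv. \textbf{35} (1990), 411--444.

\end{thebibliography}

\end{document}
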